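\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\bm u}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb R^3}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\B}{\mathcal B}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Evaporation and Barenblatt asymptotics for the Navier--Stokes--Fourier system with radiation pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a finite mass of viscous, heat conducting gas with radiation pressure in $\R$, surrounded by vacuum at a positive temperature. We prove that the density of every weak solution with finite first moment, however large, converges in $L^1$ as $t\to\infty$ to a Barenblatt solution of the porous medium equation, although the system contains no friction term. The cloud has radius of order $t^{1/5}$, and the diffusivity is explicit and independent of the viscosity. Exact decay rates follow. We also show that self--gravitation cannot hold the gas together: stars of any mass evaporate, and spherical ones approach the same Barenblatt profile.
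\end{abstract}

\section{Introduction}

The Navier--Stokes--Fourier (NSF) system with radiation pressure and self--gravitation is a basic continuum model of a gaseous star, see Ducomet and Feireisl \cite{DF}. We place a finite amount of such a gas in an empty space filled with radiation of positive temperature, and ask what becomes of it.

\subsection{Navier--Stokes--Fourier system}

The density $\vr$, the velocity $\vu$ and the temperature $\vt$ satisfy, in $(0,\infty)\times\R$,
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=\Div\mathbb S+\vr\nabla\Phi,\qquad \Phi=G\,|x|^{-1}*\vr,\label{i2}\\
\partial_t(\vr e)+\Div(\vr e\vu)+\Div\bm q&=\mathbb S:\nabla\vu-p\Div\vu.\label{i3}
\end{align}
The constant $G\ge0$ measures self--gravitation, which is absent if $G=0$. We prescribe
\begin{equation}\label{i4}
\vr\to0,\quad\vu\to0,\quad\vt\to\vt_\infty>0\quad\mbox{as }|x|\to\infty,\qquad\int\vr=m_0\in(0,\infty).
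\end{equation}
Integrals with no domain or differential indicated are taken over $\R$. The stress and the heat flux are
\[
\mathbb S(\vt,\nabla\vu)=\mu(\vt)\Big(\nabla\vu+\nabla\vu^t-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,\qquad\bm q=-\kappa(\vt)\nabla\vt.
\]
Pressure, internal energy and entropy have a molecular and a radiative part,
\[
p=p_m+\frac a3\vt^4,\qquad e=e_m+\frac{a\vt^4}{\vr},\qquad s=s_m+\frac{4a}3\frac{\vt^3}{\vr},\qquad a>0.
\]
At low densities the gas is perfect: $p_m\approx P'(0)\vr\vt$, with $P$ introduced in Section \ref{cr}.

\subsection{Convergence to the Barenblatt profile}

Our starting point is the work of Chiodaroli and Feireisl \cite{CF}. They take $G=0$, allow an exchange term $-\lambda(\vt^4-\vt_\infty^4)$ in \eqref{i3}, and prove for all weak solutions that
\begin{equation}\label{i5}
\frac1T\int_1^T\Big(\|\vr\|_{L^{5/3}}^{5/3}+\|\nabla\vt\|_{L^2}^2+\|\nabla\vu\|_{L^2}^2\Big)\dt\to0\quad\mbox{as }T\to\infty.
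\end{equation}
They also identify the main obstacle to going further: the ballistic energy decreases but has no lower bound. Relation \eqref{i5} provides no limit along all times, no rate, and no information on where the mass goes. For isentropic weak solutions, decay to vacuum goes back to Feireisl and Petzeltov\'a \cite{FP}. Rates with far field vacuum were found for regular solutions under smallness assumptions by Li and Xin \cite{LX} and Wen and Zhu \cite{WZ}; see \cite{FSW} for recent work in the plane.

We treat the system without the exchange term, as in the existence theory \cite{FN}. In this case the dissipation does not control $\vt-\vt_\infty$ in $L^2$. The following formal argument predicts the outcome. For large times the total pressure is nearly uniform, and the entropy is carried almost entirely by radiation. Hence
\[
P'(0)\vt_\infty\vr+\frac{4a}3\vt_\infty^3(\vt-\vt_\infty)\approx0,\qquad\frac{4a}3\vt_\infty^3\Div\vu\approx\frac{\kappa(\vt_\infty)}{\vt_\infty}\Delta\vt.
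\]
If $\vu$ is close to a gradient, we obtain Darcy's law $\vu\approx-k\nabla\vr$ and the porous medium equation
\begin{equation}\label{pme}
\partial_t\vr=\frac k2\Delta\vr^2,\qquad k=\frac{9\,\kappa(\vt_\infty)P'(0)}{16\,a^2\vt_\infty^6}.
\end{equation}
Its Barenblatt solution of mass $m_0$ is
\begin{equation}\label{bar}
\B(t,x)=\frac{\big(R(t)^2-|x|^2\big)^+}{10\,k\,t},\qquad R(t)=\Big(\frac{75\,k\,m_0\,t}{4\pi}\Big)^{1/5}.
\end{equation}
We prove that
\[
\|\vr(t)-\B(t)\|_{L^1(\R)}\to0\quad\mbox{as }t\to\infty
\]
for every weak solution with finite first moment, provided $G=0$ or the density is radially symmetric. This determines the exact size of the average in \eqref{i5}. For $G>0$ and no symmetry, we prove that the star evaporates at least as fast, up to a logarithm.

Barenblatt asymptotics are known for the Euler equations with friction, see Huang, Marcati and Pan \cite{HMP} and Huang, Pan and Wang \cite{HPW}. There Darcy's law comes from the damping term. Here it comes from the entropy balance, and we know of no earlier result of this kind for the NSF system. The difficulty is that the dissipation bounds the velocity only well above the size given by Darcy's law. We overcome this by showing that the excess is a time derivative of a small displacement, up to negligible terms. To handle gravity we prove a quantitative form of the classical fact that an isothermal sphere has infinite mass \cite{Cha}. We also use the pressure test function of Lions \cite{Li} and the rescaling method of Friedman and Kamin \cite{FK}.

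Section \ref{W} fixes the hypotheses and Section \ref{M} states the results. Section \ref{D} collects the basic estimates. Evaporation is proved in Section \ref{V}, Darcy's law in Section \ref{Y}, and convergence to $\B$ in Section \ref{L}. Section \ref{C} lists what remains open.

\section{Principal hypotheses, weak solutions}\label{W}

\subsection{Weak solutions}\label{ws}

We use the formulation of \cite[Section 2]{CF}, which originates in \cite{ChF,FN}, with the gravitational terms added. The space $D^{1,2}_0\subset L^6$ is the completion of $C_c^\infty(\R)$ in the norm $\|\nabla\cdot\|_{L^2}$. We require $\vr\ge0$, $\vt>0$ a.e., and the natural energy bounds
\begin{gather*}
\vr\in C_{\rm weak}((0,\infty);L^{5/3}),\qquad\int\vr(t)=m_0\ \mbox{ for all }t>0,\\
\vr\log\vr,\ \ \vr|\vu|^2,\ \ (\vt-\vt_\infty)^2,\ \ (\vt-\vt_\infty)^4\ \in L^\infty_{\rm loc}(0,\infty;L^1),\\
\vu,\ \ \log(\vt/\vt_\infty),\ \ \vt^{3/2}-\vt_\infty^{3/2}\ \in L^2_{\rm loc}(0,\infty;D_0^{1,2}).
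\end{gather*}

\subsubsection{Mass conservation and momentum balance}
For every $B\in C^1[0,\infty)$ such that $B'(\vr)\vr-B(\vr)$ is bounded,
\begin{equation}\label{ren}
\partial_tB(\vr)+\Div(B(\vr)\vu)+\big(B'(\vr)\vr-B(\vr)\big)\Div\vu=0
\end{equation}
in the sense of distributions. Equation \eqref{i2} holds in the same sense.

\subsubsection{Entropy balance}
In the sense of distributions,
\begin{equation}\label{sig}
\sigma:=\partial_t(\vr s)+\Div(\vr s\vu)+\Div\frac{\bm q}\vt\ \ge\ \sigma_0:=\frac1\vt\Big(\mathbb S:\nabla\vu+\frac{\kappa(\vt)|\nabla\vt|^2}\vt\Big).
\end{equation}

\subsubsection{Ballistic energy balance}
For all $0\le\psi\in C_c^1(0,\infty)$ and all $\tilde\vt>0$ with $\tilde\vt-\vt_\infty\in C^1_c([0,\infty)\times\R)$,
\begin{multline}\label{bal}
-\int_0^\infty\psi'\int\Big[\frac12\vr|\vu|^2+\vr e-\tilde\vt\vr s+\frac a3\vt_\infty^4-\frac12\vr\Phi\Big]\dt+\int_0^\infty\psi\int\tilde\vt\sigma_0\dt\\
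\le-\int_0^\infty\psi\int\Big[\vr s(\partial_t\tilde\vt+\vu\cdot\nabla\tilde\vt)+\frac{\bm q}\vt\cdot\nabla\tilde\vt\Big]\dt.
\end{multline}

\subsection{Constitutive relations}\label{cr}

With $Z=\vr\vt^{-3/2}$, the molecular quantities are
\[
p_m=\frac23\vr e_m=\vt^{5/2}P(Z),\qquad s_m=\mathcal S(Z),\qquad\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2}.
\]
We assume $P\in C^2[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{hP}
0<\frac53P(Z)-P'(Z)Z\le CZ\ \ (Z>0),\qquad\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\qquad\lim_{Z\to\infty}\mathcal S(Z)=0.
\end{equation}
These properties hold under the hypotheses of \cite{CF}. The transport coefficients belong to $C^1[0,\infty)$ and satisfy, with positive constants $c,C$,
\begin{equation}\label{hT}
c(1+\vt)\le\mu\le C(1+\vt),\qquad0\le\eta\le C(1+\vt),\qquad c(1+\vt^3)\le\kappa\le C(1+\vt^3).
\end{equation}

\subsection{Global--in--time weak solutions}

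Existence on bounded domains is proved in \cite[Chapter 12]{FN}, and the passage to $\R$ by invading domains is described in \cite{CF}. For a self--gravitating gas of finite mass in an exterior domain, see \cite{CFZZ}. We do not revisit existence. The results below concern every weak solution, however it was constructed.

\section{Main results}\label{M}

In both theorems, the hypotheses of Section \ref{cr} hold and $(\vr,\vt,\vu)$ is a weak solution in the sense of Section \ref{ws} with
\[
\int|x|\,\vr(1,x)<\infty.
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\R)$.

\begin{Theorem}[\bf Barenblatt asymptotics]\label{T1}
Suppose that $G=0$, or that $\vr(t,\cdot)$ is radially symmetric for all $t$. Let $\B$ be given by \eqref{pme}, \eqref{bar}, and put $\vt_\B=\vt_\infty-\frac{3P'(0)}{4a\vt_\infty^2}\B$. Then
\begin{gather}
\lim_{t\to\infty}\Big(\|\vr(t)-\B(t)\|_1+\|\vr(t)\|_{5/3}\Big)=0,\label{m1}\\
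\operatorname*{ess\,lim}_{t\to\infty}\Big(\|\sqrt\vr\vu\|_2+\|\vt-\vt_\infty\|_2+\|\vt-\vt_\infty\|_4+\Big|\int\vr\log\vr-\int\B\log\B\Big|\Big)=0,\label{m2}\\
\lim_{T\to\infty}\int_T^{2T}\Big(T^{-3/5}\|\vr-\B\|_{5/3}^{5/3}+\|\nabla(\vt-\vt_\B)\|_2^2+\|\nabla\vu\|_2^2\Big)\dt=0.\label{m3}
\end{gather}
\end{Theorem}

Summing \eqref{m3} over dyadic intervals gives the exact rates in \eqref{i5}:
\[
\frac1T\int_1^T\|\vr\|_{5/3}^{5/3}\dt\sim\frac53\|\B(1)\|_{5/3}^{5/3}\,T^{-2/5},\qquad
\frac1T\int_1^T\big(\|\nabla\vt\|_2^2+\|\nabla\vu\|_2^2\big)\dt\sim\frac{3P'(0)\vt_\infty^2m_0}{5\kappa(\vt_\infty)}\,\frac{\log T}T.
\]

\begin{Theorem}[\bf Evaporation]\label{T2}
Let $G\ge0$ and $m_0>0$ be arbitrary; no symmetry is assumed. There are $C,\gamma>0$ such that, for all $T\ge2$,
\begin{gather}
\int\vr\log\vr\,(T)\le-\frac35m_0\log T+C,\label{m4}\\
\frac1T\int_1^T\|\vr\|_{5/3}^{5/3}\dt\le C\Big(\frac{\log T}T\Big)^{2/5},\qquad\frac1T\int_1^T\big(\|\nabla\vt\|_2^2+\|\nabla\vu\|_2^2\big)\dt\le C\frac{\log T}T,\label{m5}\\
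\frac1T\int_1^T\big(\|\sqrt\vr\vu\|_2^2+\|\vt-\vt_\infty\|_2^2+\|\Phi\|_\infty\big)\dt\le CT^{-\gamma}.\label{m6}
\end{gather}
\end{Theorem}

By Theorem \ref{T1}, the constant $3/5$ in \eqref{m4} and the powers of $T$ in \eqref{m5} are optimal.

\section{Uniform bounds}\label{D}

We change the unit of temperature so that $\vt_\infty=1$. This replaces $P(Z)$, $a$, $\kappa$ by $\vt_\infty^{5/2}P(\vt_\infty^{-3/2}Z)$, $a\vt_\infty^4$, $\vt_\infty\kappa$, and leaves $k$ unchanged. Set
\[
c_0=P'(0),\qquad\beta=\frac{4a}3,\qquad\Theta=\vt-1,\qquad b=\frac\vr{1+\vr},\qquad\Xi=\vr(1+|\log\vr|).
\]
Then $k=\kappa(1)c_0/\beta^2$ and $\vr=b+\vr b$.

We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. Constants may depend on the solution but never on time. The norm of $L^1+L^2$ is denoted by $\|\cdot\|_*$; it is dominated by $\|\cdot\|_q$ for $1\le q\le2$. We fix a smooth radial mollifier $\omega\ge0$ supported in the unit ball, and put $\omega_h=h^{-3}\omega(\cdot/h)$, $f^h=\omega_h*f$.

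\subsection{Structural properties of the constitutive relations}

\begin{Lemma}\label{Ls}
Let $H(\vr,\vt)=\vr e_m-\vr s_m$. Then, for some real constant $c_1$,
\begin{gather}
P(\vr)\approx\vr+\vr^{5/3},\qquad|P(\vr)-c_0b|\lesssim P(\vr)b,\qquad|p_m-P(\vr)|\lesssim\vr|\Theta|,\label{s1}\\
0\le H(\vr,\vt)-H(\vr,1)\lesssim\vr(\Theta-\log\vt),\qquad0\le\vr s_m\lesssim\Xi+\Theta^2,\label{s2}\\
H(\vr,1)=c_0\vr\log\vr+c_1\vr+\Pi(\vr),\qquad c\vr^{5/3}-C\min\{\vr,\vr^{5/3}\}\le\Pi(\vr)\le C\vr^{5/3}.\label{s3}
\end{gather}
\end{Lemma}

\begin{proof}
The first two claims follow from \eqref{hP} and Taylor's formula at $0$. Next,
\[
\partial_\vt e_m=\frac94\,\frac{\frac53P-P'Z}Z\in(0,C],\qquad\partial_\vt p_m=\frac23\vr\,\partial_\vt e_m,\qquad\partial_\vt H=\vr\Big(1-\frac1\vt\Big)\partial_\vt e_m.
\]
Integration from $1$ to $\vt$ gives the last part of \eqref{s1} and the first part of \eqref{s2}. Since $\mathcal S'(Z)=-c_0/Z+O(1)$ near $0$, the function $\Pi$ is $O(\vr^2)$ near $0$ for a suitable $c_1$. It is comparable to $\vr^{5/3}$ for large $\vr$, whence \eqref{s3}. Finally, $0\le s_m\lesssim1+|\log\vr|+\log^+\vt$, and for $\vt\ge2$ we have $\vr\log\vt\le\vr\log\vr+\vt\le\Xi+2\Theta^2$.
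\end{proof}

We need three standard facts on densities $f\ge0$. Splitting the convolution at an optimal radius gives
\begin{equation}\label{pot}
\big\||x|^{-1}*f\big\|_\infty\lesssim\|f\|_1^{1/6}\|f\|_{5/3}^{5/6}.
\end{equation}
Write $\log^-=\max\{-\log,0\}$. If $\int f=m_0$, $\int|x|f\le M$ and $M\ge2$, then
\begin{equation}\label{neg}
\int f\log^-f\le3m_0\log M+C.
\end{equation}
To see this, integrate $-f\log f\le-f\log w+w$ over $\{f\le1\}$, with $w=M^{-3}e^{-|x|/M}$. Lastly, $\int f\log f$ is lower semicontinuous under narrow convergence of densities with bounded first moments.

\subsection{Energy estimates}

Taking $\tilde\vt=1$ in \eqref{bal}, we get $E'+D\le0$, where $D=\int\sigma_0$ and
\begin{gather}
E=c_0\int\vr\log\vr+c_1m_0+\int\Pi(\vr)+N-\frac12\int\vr\Phi,\label{E}\\
N=\int\Big[\frac12\vr|\vu|^2+H(\vr,\vt)-H(\vr,1)+\frac a3\Theta^2(3\vt^2+2\vt+1)\Big]\gtrsim\int\big(\vr|\vu|^2+\Theta^2+\Theta^4\big).\nonumber
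\end{gather}
From now on $E$ is the non--increasing right--continuous representative, so that \eqref{E} holds for a.a.\ $t$. By \eqref{hT} and Korn's inequality,
\begin{equation}\label{Dis}
\|\nabla\vu\|_2^2+\|\nabla\Theta\|_2^2+\|\nabla\log\vt\|_2^2+\|\nabla\vt^{3/2}\|_2^2\lesssim D.
\end{equation}
Hence $\vu$, $\Theta$, $\log\vt$ and $\vt^{3/2}-1$ have $L^6$ norms $\lesssim D^{1/2}$. We put
\[
M(t)=2+\int|x|\vr(t,x),\qquad d(T)=E(T)-E(2T)\ge\int_T^{2T}D\dt.
\]
Since $\vr\vu\in L^\infty_{\rm loc}(L^1)$, equation \eqref{i1} can be tested with Lipschitz functions. In particular, $M$ is finite and $|M'|\le\|\vr\vu\|_1$.

\begin{Lemma}\label{Llog}
For a.a.\ $t\ge2$,
\begin{equation}\label{log}
\int\big(\vr^{5/3}+\Xi\big)+N(t)+E(1)-E(t)\lesssim\log t,\qquad\|\Phi(t)\|_\infty\lesssim\sqrt{\log t}.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{pot}, $\int\vr\Phi\lesssim(\int\vr^{5/3})^{1/2}$. Thus \eqref{s3} yields
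\begin{equation}\label{low}
E\ge c_0\int\vr\log\vr+c\int\vr^{5/3}+N-C.
\end{equation}
As $E(t)\le E(1)$, \eqref{neg} bounds the first expression in \eqref{log} by $C\log M(t)$. Therefore $M'\le\sqrt{m_0}\|\sqrt\vr\vu\|_2\lesssim\sqrt M$, and $M\lesssim t^2$. The bound on $\Phi$ follows from \eqref{pot}.
\end{proof}

\begin{Lemma}\label{Lsig}
The distribution $\sigma$ is a measure, and $|\sigma|((t_1,t_2)\times\R)\le E(t_1)-E(t_2)$.
\end{Lemma}

\begin{proof}
Let $\varphi\in C_c^1((t_1,t_2)\times\R)$, $|\varphi|<1$. Choose $\psi\in C^1_c(t_1,t_2)$ with $0\le\psi\le1$ and $\psi=1$ on the time support of $\varphi$. With $\tilde\vt=1\pm\varphi$, the right--hand side of \eqref{bal} equals $\pm\sigma(\varphi)$. The left--hand side is at least $-\int\psi'E\dt\ge E(t_2)-E(t_1)$.
\end{proof}

\subsection{Auxiliary inequalities}

Let $T$ be large and consider times in $[T/2,3T]$. We write
\[
f\preceq g\quad\mbox{if}\quad f\le C(\log T)^Cg.
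\]
A quantity is called \emph{small} if it is $O(T^{-\gamma})$ for some $\gamma>0$. The value of $\gamma$ may decrease from line to line. The density will be measured by
\[
X(t)=\int P(\vr)b,\qquad Y(t)=\int b^2.
\]
Note that $Y\lesssim\min\{1,X\}$, $X\preceq1$, and $\int\vr^{5/3}\lesssim X^{2/3}+X$.

\begin{Lemma}\label{La}
For a.a.\ $t\in[T/2,3T]$,
\begin{gather}
\|b\|_{6/5}\lesssim Y^{1/6},\quad\|\vr b\|_{6/5}\preceq Y^{1/5}X^{1/2},\quad\|\Xi\|_*\preceq X^{9/20},\quad\|\Xi\|_{3/2}\preceq Y^{1/40},\label{a1}\\
\|\vr\vu\|_1\preceq\min\{1,Y^{1/6}D^{1/2}\},\qquad\|\vr\vu\|_{6/5}\preceq D^{1/2},\label{a2}\\
\|\Theta^2\|_*+\|\Theta^3\|_*+\|\Theta^4\|_*\preceq\min\{1,D^{1/2}\},\qquad\int_{\{\Theta>1\}}\Theta^4\preceq D.\label{a3}
\end{gather}
\end{Lemma}

\begin{proof}
The bound on $b$ is interpolation between $L^1$ and $L^2$. On $\{\vr\le1\}$ we have $\int\vr^2\le4Y$, $\Xi^2\lesssim\vr^{19/10}$ and $\Xi^{3/2}\lesssim\vr^{7/5}$. On this set, therefore,
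\[
\|\vr b\|_{6/5}\lesssim Y^{5/6},\qquad\|\Xi\|_2\lesssim Y^{9/20},\qquad\|\Xi\|_{3/2}\lesssim Y^{4/15}.
\]
The set $\{\vr>1\}$ has measure at most $4Y$, and $\int\vr^{5/3}\lesssim X$ there. On that set, H\"older's inequality gives
\[
\|\vr\|_{6/5}\lesssim Y^{7/30}X^{3/5},\qquad\|\Xi\|_1\lesssim X,\qquad\int\Xi^{3/2}\lesssim\int\vr^{8/5}\lesssim Y^{1/25}X^{24/25}.
\]
This proves \eqref{a1}, and also $\|\vr\|_{6/5}\preceq Y^{1/6}$. Now \eqref{a2} follows from \eqref{log} and $\|\vu\|_6\lesssim D^{1/2}$. For \eqref{a3}, use $\|\Theta\|_2+\|\Theta\|_4\preceq1$, placing at most one factor $\Theta$ in $L^6$. Finally, $\int_{\{\Theta>1\}}\Theta^4\le\|\Theta\|_6^2\|\Theta\|_4^{8/3}$.
\end{proof}

We now separate the leading terms in the field equations. The momentum balance becomes
\begin{equation}\label{mom}
\partial_t(\vr\vu)+\nabla\big(P(\vr)+\beta\Theta\big)=\Div\mathbb K+\vr\nabla\Phi,\qquad\mathbb K=\mathbb S(1,\nabla\vu)+\mathbb M-\tilde p\,\mathbb I,
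\end{equation}
where $\mathbb M=\mathbb S(\vt,\nabla\vu)-\mathbb S(1,\nabla\vu)-\vr\vu\otimes\vu$ and $|\tilde p|\lesssim\vr|\Theta|+\Theta^2+\Theta^4$. Since $|\mathbb M|\lesssim|\Theta||\nabla\vu|+\vr|\vu|^2$,
\begin{equation}\label{MK}
\|\mathbb M\|_{L^{3/2}+L^{15/14}}\preceq D,\qquad\|\mathbb K\|_*\preceq D^{1/2}+D.
\end{equation}
For $G>0$ we have $\vr\nabla\Phi=\Div\mathbb G$, with $\mathbb G=-\frac1{4\pi G}\big(\nabla\Phi\otimes\nabla\Phi-\frac12|\nabla\Phi|^2\mathbb I\big)$; for $G=0$ put $\mathbb G=0$. If $\mathcal M$ is the maximal operator, then
\begin{equation}\label{GG}
\|\mathbb G\|_1\lesssim\int\vr\Phi\lesssim\|\Phi\|_\infty,\qquad|\mathbb G|\lesssim\Phi\,\mathcal M\vr.
\end{equation}
The second bound is Hedberg's inequality \cite{He}: optimize $|\nabla\Phi|\lesssim\ell\mathcal M\vr+\Phi/\ell$ over $\ell>0$.

With $\Sigma=\vr s-\beta=\vr s_m+\beta(\vt^3-1)$, the definition of $\sigma$ reads
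\begin{equation}\label{ent}
\partial_t\Sigma+\beta\Div\vu-\kappa(1)\Delta\Theta=\Div(\bm j-\Sigma\vu)+\sigma,\qquad\bm j=\Big(\frac{\kappa(\vt)}\vt-\kappa(1)\Big)\nabla\vt.
\end{equation}
Here $|\bm j|\lesssim|\Theta||\nabla\log\vt|+|\vt^{3/2}-1||\nabla\vt^{3/2}|$. Together with \eqref{s2} and Lemma \ref{La}, this gives
\begin{equation}\label{Sig}
\|\bm j\|_{3/2}\lesssim D,\qquad|\Sigma-3\beta\Theta|\lesssim\Xi+\Theta^2+|\Theta|^3,\qquad\|\Sigma\vu\|_*\preceq D^{1/2}.
\end{equation}

\subsection{Pressure estimates}

\begin{Lemma}\label{Lp}
For every Lipschitz function $\psi\ge0$ supported in $[T/2,3T]$,
\[
\Big|\int\psi\Big(X+\beta\int\Theta b\Big)\dt\Big|\preceq\int\psi\big(D+\sqrt{XD}+\|\Phi\|_\infty X\big)\dt+\int|\psi'|\,\|\vr\vu\|_1\dt.
\]
\end{Lemma}

\begin{proof}
Let $\bm v=\nabla\Delta^{-1}b$. Then $\|\bm v\|_2+\|\bm v\|_\infty\lesssim1$, and $\|\nabla\bm v\|_q\lesssim\|b\|_q\lesssim1$ for $1<q<\infty$. By \eqref{ren}, $\partial_tb+\Div(b\vu)=b^2\Div\vu$, so $\|\partial_t\bm v\|_6\lesssim D^{1/2}$. Testing \eqref{mom} with $\psi\bm v$ yields
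\[
\int\psi\int\big(P(\vr)+\beta\Theta+\tilde p\big)b\dt=\int\psi\int\big(\mathbb S(1,\nabla\vu)+\mathbb M+\mathbb G\big):\nabla\bm v\dt-\int\!\!\int\vr\vu\cdot\partial_t(\psi\bm v)\dt.
\]
To justify this, mollify $b$ and multiply by a cut--off $\chi(x/\ell)$. All fluxes lie in $L^1_t(L^1+L^2)$, so the terms containing $\nabla\chi$ are $O(1/\ell)$. The other terms converge by the following estimates.

By \eqref{MK} and \eqref{a2}, the terms with $\mathbb S(1,\nabla\vu)$, $\mathbb M$ and $\partial_t\bm v$ are $\preceq\sqrt{XD}+D$. Next,
\[
\int|\tilde p|b\lesssim\|\Theta\|_6\|\vr b\|_{6/5}+\|\Theta\|_6^2\|b\|_{3/2}+\int_{\{\Theta>1\}}\Theta^4\preceq\sqrt{XD}+D.
\]
Finally, \eqref{GG} and the maximal theorem give
\[
\int|\mathbb G||\nabla\bm v|\lesssim\|\Phi\|_\infty\big(\|\vr1_{\vr\le1}\|_2\|b\|_2+\|\vr1_{\vr>1}\|_{5/3}\|b\|_{5/2}\big)\lesssim\|\Phi\|_\infty X.\qedhere
\]
\end{proof}

\section{Evaporation}\label{V}

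In this section $G\ge0$ is arbitrary.

\subsection{Intervals of small dissipation}

Let $J=[j,j+1]$, $j\in\mathbb N$, meet $[T,2T]$, and put $J^*=(j-1,j+2)$. We call $J$ \emph{quiet} if
\[
E(j-1)-E(j+2)\le T^{-1/10}.
\]
By \eqref{log}, the intervals that are not quiet have total length $\preceq T^{1/10}$.

\begin{Lemma}\label{Lq}
Uniformly over quiet intervals $J$, the quantities $\operatorname{ess\,sup}_J(\|\Phi\|_\infty+Y)$ and $\int_JN\dt$ are small.
\end{Lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty(J^*)$ be a translate of a fixed function, with $\int\psi\dt=1$ and $\psi>0$ on $J$. Write $\av f=\int\psi f\dt$. We have $\int_{J^*}(D^{1/2}+D)\dt\lesssim T^{-1/20}$, and by \eqref{mom},
\begin{equation}\label{avm}
\nabla\av{P(\vr)+\beta\Theta}=\av{\vr\nabla\Phi}+\Div\av{\mathbb K}+\int\psi'\vr\vu\dt.
\end{equation}

\emph{Step 1: the potential.} We may assume $G>0$. Put $\ell=T^{1/1000}$ and $h=\ell^{-10}$, so that $T^{-1/20}=\ell^{-50}$. Fix $z\in\R$, and let $B_r$ be the ball of radius $r$ centred at $z$. Set $\varpi=\av{P(\vr)}^h$ and $V=|x|^{-2}*\vr(j)$. We claim that
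\begin{equation}\label{har}
|\nabla\varpi|\le CV\varpi+g,\qquad g\ge0,\qquad\|g\|_{L^1(B_\ell)}\preceq\ell^{-4}.
\end{equation}
Mollify \eqref{avm}. By \eqref{Dis}, \eqref{a2} and \eqref{MK}, the terms with $\nabla\Theta$, $\mathbb K$ and $\psi'$ have $L^1(B_\ell)$ norm $\preceq h^{-1}\ell^{3/2}\ell^{-50}$. In the remaining term, split
\[
\nabla\Phi(t)=\big(\nabla\Phi-\nabla\Phi^h\big)(t)+\big(\nabla\Phi^h(t)-\nabla\Phi^h(j)\big)+\nabla\Phi^h(j).
\]
By Newton's theorem, the first part is the convolution of $\vr$ with a kernel bounded by $C|x|^{-2}1_{|x|\le h}$. This kernel has $L^{5/4}$ norm $\lesssim h^{2/5}$. Young's inequality gives
\[
\int\vr|\nabla\Phi-\nabla\Phi^h|\lesssim h^{2/5}\|\vr\|_{5/3}^2\preceq\ell^{-4}.
\]
By \eqref{i1}, the second part is bounded pointwise by $Ch^{-3}\int_{J^*}\|\vr\vu\|_1\dt\preceq\ell^{-20}$. For the third part, if $|x'-x|\le h$, then
\[
|\nabla\Phi^h(j,x')|\lesssim\int\frac{\vr(j,y)}{(h+|x'-y|)^2}\,{\rm d}y\le V(x).
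\]
Its contribution is thus at most $CV\av\vr^h\lesssim V\varpi$, because $\vr\lesssim P(\vr)$. This proves \eqref{har}.

As in Moser's proof of the Harnack inequality, we pass to the logarithm $w=\log(1+\ell^3\varpi)$. It satisfies $|\nabla w|\le CV+\ell^3g$. By Jensen's inequality and \eqref{log}, its mean $\bar w$ over $B_\ell$ is at most $\log(C\log T)$. For $x\in B_\ell$, \cite[Lemma 7.16]{GT} states that
\[
|w(x)-\bar w|\lesssim\int_{B_\ell}\frac{|\nabla w(y)|}{|x-y|^2}\,{\rm d}y.
\]
Now $|x|^{-2}*V=C|x|^{-1}*\vr(j)\lesssim\sqrt{\log T}$. Consequently
\[
w\le C\sqrt{\log T}+w_1\ \mbox{ in }B_3,\qquad w_1\ge0,\qquad\int_{B_3}w_1\lesssim\ell^3\|g\|_{L^1(B_\ell)}\preceq\ell^{-1}.
\]
Where $w_1\le1$, we get $\av\vr^h\lesssim\varpi\le\ell^{-3}e^{C\sqrt{\log T}}\le\ell^{-2}$ for large $T$. The rest of $B_3$ has measure $\preceq\ell^{-1}$, and $\|\av\vr\|_{5/3}\preceq1$. Hence $\int_{B_2}\av\vr\preceq\ell^{-2/5}$. Testing \eqref{i1} with a cut--off function and using \eqref{a2}, we find
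\[
\int_{B_1}\vr(t)\le\varepsilon\quad\mbox{for all }t\in J^*\mbox{ and all centres }z,\qquad\mbox{with }\varepsilon\preceq\ell^{-2/5}.
\]
Split the integral defining $\Phi(t,z)$ at the distances $1$ and $\varepsilon^{-1/4}$. Use \eqref{pot} on the inner part, and cover the middle part by $C\varepsilon^{-3/4}$ unit balls. This gives $\Phi\lesssim\varepsilon^{1/6}\sqrt{\log T}+\varepsilon^{1/4}$. Thus $\|\Phi\|_\infty$ is small on $J^*$.

\emph{Step 2: the density.} We have $|\int\Theta b|\lesssim D^{1/2}$ and $X\preceq1$. Lemma \ref{Lp} and Step 1 then show that $\av X$, and hence $\av Y$, is small. Equation \eqref{ren} with $B=b^2$ gives $|Y'|=|\int(b^2-2b^3)\Div\vu|\lesssim D^{1/2}$. So $Y$ is small on $J^*$.

\emph{Step 3: the temperature.} Convolution with $\omega$ or its derivatives maps $L^1+L^2$ into $L^2$. Write $\vr\nabla\Phi=\Div\mathbb G$ in \eqref{avm}, convolve with $\omega$, and apply $\Delta^{-1}\Div$:
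\[
\|\omega*\av\Theta\|_2\lesssim\av{\|P(\vr)\|_*+\|\mathbb K\|_*+\|\mathbb G\|_1}+\int_{J^*}\|\vr\vu\|_{6/5}\dt.
\]
Since $\|P(\vr)\|_*\lesssim X^{1/2}+X$, the right--hand side is small. By \eqref{ent}, \eqref{Sig} and Lemma \ref{Lsig}, $\|\omega*(\Sigma(t)-\av\Sigma)\|_2$ is small for a.a.\ $t\in J^*$. By \eqref{Sig}, \eqref{a1} and \eqref{a3}, $\av{\|\Sigma-3\beta\Theta\|_*}$ is small. These three facts show that $\av{\|\omega*\Theta\|_2}$ is small. As $\|\Theta-\omega*\Theta\|_2\lesssim D^{1/2}$, so is $\av{\|\Theta\|_2}$.

Finally, \eqref{s2}, \eqref{Dis} and \eqref{a3} give $N\preceq D+D^{1/2}+\|\Theta\|_2$. Hence $\av N$ is small.
\end{proof}

Since $N+\|\Phi\|_\infty\preceq1$ for a.a.\ $t$, it follows that
\begin{equation}\label{Nav}
\int_T^{2T}\big(N+\|\Phi\|_\infty\big)\dt\lesssim T^{1-\gamma}.
\end{equation}

\begin{Lemma}\label{LX}
For large $T$ and $T\le t_1<t_2\le2T$,
\begin{gather}
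\Big|\int_{t_1}^{t_2}\Big(X+\beta\int\Theta b\Big)\dt\Big|\lesssim T^{-\gamma}\int_{t_1}^{t_2}X\dt+T^{1/5},\label{X1}\\
\int_{t_1}^{t_2}X\dt\lesssim(t_2-t_1)^{2/5}d(T)^{3/5}+T^{1/5}.\label{X2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\psi$ tend to $1_{[t_1,t_2]}$ in Lemma \ref{Lp}. The terms with $D$ and $\psi'$ are $\preceq1$, and $\sqrt{XD}\le T^{-1/10}X+T^{1/10}D$. The factor $\|\Phi\|_\infty$ is small on quiet intervals, while the other intervals contribute $\preceq T^{1/10}$. This proves \eqref{X1}. By \eqref{a1},
\[
\beta\Big|\int\Theta b\Big|\le CD^{1/2}X^{1/6}\le\frac12X+CD^{3/5}.
\]
Absorbing the terms with $X$ and using H\"older's inequality in time, we obtain \eqref{X2}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By \eqref{Nav} and \eqref{X2}, there is a time $\tau\in(T,2T)$ at which \eqref{E} holds, $N\le1$, and $X\lesssim T^{-3/5}(1+d(T))$. In particular $X(\tau)\le1$, since $d(T)\lesssim\log T$. Jensen's inequality gives
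\[
\int\vr\log\vr=\int\vr\log b+\int\vr\log(1+\vr)\le m_0\log(CX)+CX.
\]
Therefore
\[
E(2T)\le E(\tau)\le-\frac35c_0m_0\log T+c_0m_0\log(1+d(T))+C.
\]
Put $f_j=E(2^j)+\frac35c_0m_0\log2^j$. If $f_{j+1}\ge f_j$, then $d(2^j)\le C$, and the last inequality yields $f_{j+1}\le C$. Thus $f_{j+1}\le\max\{f_j,C\}$ for all large $j$. Since $E$ is monotone,
\begin{equation}\label{Eup}
E(t)\le-\frac35c_0m_0\log t+C\qquad(t\ge1).
\end{equation}
With \eqref{low}, this proves \eqref{m4} for a.a.\ times, and then for all times by lower semicontinuity. By \eqref{X2},
\[
\int_T^{2T}\|\vr\|_{5/3}^{5/3}\dt\lesssim\int_T^{2T}\big(X^{2/3}+X\big)\dt\lesssim T^{3/5}(\log T)^{2/5}.
\]
Summing this and \eqref{Nav} over dyadic intervals gives the first part of \eqref{m5}, and \eqref{m6}. The second part of \eqref{m5} follows from \eqref{Dis} and \eqref{log}. \qed

\section{Darcy's law}\label{Y}

From now on the hypotheses of Theorem \ref{T1} are in force. In either of its two cases, $\operatorname{curl}(\vr\nabla\Phi)=0$.

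\subsection{The mass flux}

\begin{Proposition}\label{PD}
Let $0<h\le1$, let $T$ be large, and let $T\le t_1<t_2\le2T$. If $\varphi\in C^2(\R)$ satisfies $|\nabla\varphi|\le1$ and $|\nabla^2\varphi|\le T^{-1/5}$, then
\[
\Big|\Big[\int\vr\varphi\Big]_{t_1}^{t_2}-\frac{\kappa(1)}\beta\int_{t_1}^{t_2}\!\!\int b\,\nabla\Theta^h\cdot\nabla\varphi\dt\Big|\le Ch\int_{t_1}^{t_2}\sqrt{XD}\dt+C_hT^{1/5-\gamma},
\]
where $C$ is independent of $h$.
\end{Proposition}

\begin{proof}
In this proof the constants in $\lesssim$ and $\preceq$ may depend on $h$. Call a function of time \emph{negligible} if it is
\[
\preceq D+Y^{1/40}\sqrt{XD}+T^{-1/5}X^{1/6}D^{5/8}.
\]
Such a function has integral $O(T^{1/5-\gamma})$ over $[T,2T]$. Indeed, $\int_T^{2T}D\dt\preceq1$ and $\int_T^{2T}X\dt\preceq T^{2/5}$. By Lemma \ref{Lq}, the second term contributes $\preceq T^{1/5-\gamma}$ on quiet intervals. It contributes $\preceq T^{1/20}$ on the others. By H\"older's inequality, the third term contributes $\preceq T^{-1/5+5/24+1/15}=T^{3/40}$.

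\emph{Step 1: decomposition of the velocity.} Let $\mathbf H=I-\nabla\Delta^{-1}\Div$ be the Helmholtz projection. We recover the gradient part of $\vu^h$ from \eqref{ent} and its solenoidal part from \eqref{mom}:
\begin{align}
\vu^h&=\frac{\kappa(1)}\beta\nabla\Theta^h+\partial_t\bm A+\bm R,\label{dec}\\
\bm A&=\frac1{\mu(1)}\Delta^{-1}\mathbf H(\vr\vu)^h-\frac1\beta\nabla\Delta^{-1}\Sigma^h,\nonumber\\
\bm R&=\frac1\beta\nabla\Delta^{-1}\big(\Div(\bm j-\Sigma\vu)+\sigma\big)^h-\frac1{\mu(1)}\Delta^{-1}\mathbf H\Div\mathbb M^h.\nonumber
\end{align}
To verify \eqref{dec}, integrate the difference of its two sides against a test function of time. The result is a field $\bm w\in L^6$. It satisfies $\Div\bm w=0$ by \eqref{ent}, and $\Delta\operatorname{curl}\bm w=0$ by \eqref{mom}. Hence $\Delta^2\bm w=0$, and $\bm w=0$.

The operators $f\mapsto\Delta^{-1}f^h$ and $f\mapsto\Delta^{-1}\mathbf Hf^h$ have smooth kernels whose derivatives of order $i$ are $O((1+|x|)^{-1-i})$. By \eqref{Sig} and Lemma \ref{La},
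\begin{align}
\|\bm A\|_\infty&\lesssim\|\vr\vu\|_1+\|\Sigma-3\beta\Theta\|_*+\|\Theta\|_{12/5}\preceq\min\{1,D^{1/8}+X^{9/20}\},\label{A0}\\
\|\nabla\bm A\|_\infty&\lesssim\|\vr\vu\|_1+\|\Sigma-3\beta\Theta\|_*+\|\Theta\|_6\preceq D^{1/2}+X^{9/20}.\label{A1}
\end{align}
Here we used $\|\Theta\|_{12/5}\le\|\Theta\|_2^{3/4}\|\Theta\|_6^{1/4}$ and $\|\Theta\|_{12/5}\lesssim\|\Theta\|_2+\|\Theta\|_4$.

\emph{Step 2: the leading terms.} By \eqref{i1}, $[\int\vr\varphi]_{t_1}^{t_2}=\int_{t_1}^{t_2}\int\vr\vu\cdot\nabla\varphi\dt$. Since $\vr=b+\vr b$,
\[
\vr\vu-\frac{\kappa(1)}\beta b\nabla\Theta^h=b(\vu-\vu^h)+\vr b\Big(\vu-\vu^h+\frac{\kappa(1)}\beta\nabla\Theta^h\Big)+\vr\bm R+\vr\,\partial_t\bm A.
\]
The first term on the right has $L^1$ norm at most $h\|b\|_2\|\nabla\vu\|_2\le Ch\sqrt{XD}$, with $C$ independent of $h$. The second has $L^1$ norm $\lesssim\|\vr b\|_{6/5}D^{1/2}$, which is negligible by \eqref{a1}.

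To treat the last two terms rigorously, we first mollify \eqref{dec} in time. This is harmless. The field $\bm A$, and all terms of \eqref{dec} other than $\partial_t\bm A$ and the one with $\sigma$, lie in $L^1_tW^{2,6}$, where time mollifications converge. The term with $\sigma$ is estimated only through its total variation.

\emph{Step 3: the remainder.} By Lemma \ref{Lsig} and \eqref{log}, the total contribution of $\sigma$ is
\[
\lesssim m_0\,|\sigma|\big((T/2,3T)\times\R\big)\preceq1.
\]
Write $\Sigma=\Sigma'+\Sigma''$, with $|\Sigma'|\lesssim\Xi$ and $|\Sigma''|\lesssim|\Theta|+|\Theta|^3$. We have
\[
\|\Theta\vu\|_3\lesssim D,\qquad\|\Theta^3\vu\|_{6/5}\le\|\Theta\|_4^2\|\Theta\|_6\|\vu\|_6\preceq D.
\]
Together with \eqref{MK} and \eqref{Sig}, this shows that the parts of $\bm R$ containing $\mathbb M$, $\bm j$ and $\Sigma''\vu$ are $\preceq D$ in $L^\infty$. The remaining part $\bm R'=-\beta^{-1}\nabla\Delta^{-1}\Div(\Sigma'\vu)^h$ satisfies
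\[
\|\bm R'\|_2+\|\bm R'\|_6\lesssim\|\Sigma'\vu\|_{6/5}\lesssim\|\Xi\|_{3/2}D^{1/2}.
\]
Hence $\int\vr|\bm R'|\lesssim(\|b\|_2+\|\vr b\|_{6/5})\|\Xi\|_{3/2}D^{1/2}\preceq Y^{1/40}\sqrt{XD}$, which is negligible.

\emph{Step 4: the time derivative.} Testing \eqref{i1} with $\bm A\cdot\nabla\varphi$ gives
\[
\int_{t_1}^{t_2}\!\!\int\vr\,\partial_t\bm A\cdot\nabla\varphi\dt=\Big[\int\vr\bm A\cdot\nabla\varphi\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int\vr\vu\cdot\nabla(\bm A\cdot\nabla\varphi)\dt.
\]
The boundary terms are $\preceq1$ by \eqref{A0}. By \eqref{a2}, \eqref{A0} and \eqref{A1}, the last spatial integral is
\[
\preceq Y^{1/6}D^{1/2}\big(D^{1/2}+X^{9/20}+T^{-1/5}D^{1/8}\big).
\]
This is negligible, because $Y^{1/6}X^{9/20}\lesssim Y^{7/60}X^{1/2}$.
\end{proof}

\subsection{Sharp bounds}

We can now remove the logarithmic losses.

\begin{Proposition}\label{PS}
For all $T\ge1$ we have $d(T)\lesssim1$ and $M(T)\lesssim T^{1/5}$.
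\end{Proposition}

\begin{proof}
Apply Proposition \ref{PD} with $h=1$ and $\varphi=(T^{2/5}+|x|^2)^{1/2}$, up to a constant factor. By \eqref{X2},
\[
\sup_{[T,2T]}M\le M(T)+CT^{1/5}+C\int_T^{2T}\sqrt{XD}\dt\le M(T)+CT^{1/5}(1+d(T)).
\]
Put $d_j^*=\max_{0\le i\le j}d(2^i)$. Summation gives
\[
\sup_{[1,2^{j+1}]}M\lesssim2^{j/5}(1+d_j^*).
\]
By \eqref{low}, \eqref{neg} and right--continuity, $E(t)\ge-3c_0m_0\log M(t)-C$ for all $t\ge1$. We use this at $t=2^{j+1}$, and \eqref{Eup} at $t=2^j$. The terms linear in $j$ cancel, leaving
\[
d(2^j)\le3c_0m_0\log(1+d_j^*)+C.
\]
The right--hand side is non--decreasing in $j$, so the same inequality holds with $d_j^*$ on the left. Thus $d_j^*$ is bounded, and both claims follow.
\end{proof}

\section{Long time behaviour, conclusion}\label{L}

We combine two theorems of Dahlberg and Kenig; the second builds on work of Pierre \cite{Pi}.

\begin{Proposition}[\cite{DK93,DK84}]\label{DK}
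A non--negative distributional solution $r\in L^2_{\rm loc}((0,\infty)\times\R)$ of $\partial_tr=\frac k2\Delta r^2$ has a continuous representative. Two continuous non--negative solutions with the same initial trace coincide. In particular, if $r(t)\to m_0\delta_0$ as $t\to0$, then $r=\B$.
\end{Proposition}

\subsection{Rescaling}

Let $T_n\to\infty$ be arbitrary and put $L=T_n^{1/5}$. It suffices to prove each assertion of Theorem \ref{T1} along a subsequence. Set $w=(P(\vr)b/c_0)^{1/2}$, and for $f\in\{\vr,b,w,\Theta\}$ define
\[
f_n(t,y)=L^3f(T_nt,Ly).
\]
This scaling leaves $\B$ invariant. Let $I\subset(0,\infty)$ be a compact interval and $Q=I\times\R$. The interval $T_nI$ is covered by a bounded number of intervals $[T,2T]$ with $T\approx T_n$. By Proposition \ref{PS}, \eqref{Dis} and \eqref{X2}, for $t_1<t_2$ in $I$,
\begin{equation}\label{r1}
\int_I\|\nabla\Theta_n\|_2^2\dt\le C_I,\qquad\int_{t_1}^{t_2}\|w_n\|_2^2\dt\le C_I(t_2-t_1)^{2/5}+o(1).
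\end{equation}
Moreover,
\begin{equation}\label{r2}
\int|y|\vr_n(t)\le Ct^{1/5}\quad\mbox{for }t\ge1/T_n,
\end{equation}
with $C$ independent of $I$. By \eqref{s1}, we have $b\lesssim w$ and $|w-b|+\vr b+(\vr b)^{5/3}\lesssim P(\vr)b$. As $\int_{T_nI}X\dt\lesssim L^2$,
\begin{equation}\label{r3}
w_n-b_n\to0\ \mbox{ in }L^1(Q),\qquad\vr_n-b_n\to0\ \mbox{ in }(L^1\cap L^{5/3})(Q).
\end{equation}
For $\phi\in C_c^\infty(\R)$, apply Proposition \ref{PD} to a constant multiple of $L\phi(x/L)$. For each fixed $h$,
\begin{equation}\label{r4}
\Big|\Big[\int\vr_n\phi\Big]_{t_1}^{t_2}-\frac{\kappa(1)}\beta\int_{t_1}^{t_2}\!\!\int b_n\nabla\Theta_n^{h/L}\cdot\nabla\phi\dt\Big|\le C_{I,\phi}\,h+o(1).
\end{equation}
By \eqref{r1}, this implies $\limsup_n|[\int\vr_n\phi]_{t_1}^{t_2}|\le C_{I,\phi}(t_2-t_1)^{1/5}$.

Using the tightness \eqref{r2} and a diagonal argument over rational times, we pass to a subsequence such that $\vr_n(t)\to r(t)$ narrowly for every $t>0$. The curve $r$ is narrowly continuous and has mass $m_0$. By \eqref{r2}, $r(t)\to m_0\delta_0$ as $t\to0$. We may also assume that, for every $I$,
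\[
b_n\rightharpoonup r\ \mbox{ and }\ w_n\rightharpoonup r\ \mbox{ in }L^2(Q),\qquad\Theta_n\rightharpoonup\Theta_*\ \mbox{ in }L^2(I;D_0^{1,2}).
\]

\subsection{Identification of the limit}

\emph{Pressure balance.} Test \eqref{mom} with $L^{-4}\bm\phi(t/T_n,x/L)$, where $\bm\phi\in C_c^\infty(Q;\R)$. By \eqref{s1},
\[
\Big|\int_Q(c_0b_n+\beta\Theta_n)\Div\bm\phi\Big|\lesssim L^{-5}\int_{T_nI}\big(L^{3/2}\|\mathbb K\|_*+\|\mathbb G\|_1+X+L^{-4}\|\vr\vu\|_1\big)\dt.
\]
The right--hand side tends to zero by \eqref{MK}, \eqref{GG}, \eqref{Nav}, \eqref{X2} and \eqref{a2}. Thus $c_0r+\beta\Theta_*$ is independent of $y$. It belongs to $L^2+L^6$ for a.a.\ $t$, so
\begin{equation}\label{r5}
\beta\Theta_*=-c_0r.
\end{equation}

\emph{Strong convergence.} We claim that $\int_Q\Theta_nb_n\to\int_Q\Theta_*r$. By \eqref{r2} and interpolation,
\[
\|b_n1_{|y|>\ell}\|_{6/5}\lesssim\ell^{-2/3}\|b_n\|_2^{1/3}.
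\]
We may therefore insert a cut--off $\chi\in C_c^\infty(\R)$. By \eqref{r1},
\[
\int_Q\Theta_n\chi b_n=\int_Q\Theta_n(\chi b_n)^\varepsilon+O(\varepsilon).
\]
For fixed $\varepsilon$, the functions $(\chi b_n)^\varepsilon$ are uniformly bounded and have a common compact support. They converge in measure to $(\chi r)^\varepsilon$, by \eqref{r3} and the narrow convergence of $\vr_n(t)$. So they converge in $L^2(I;L^{6/5})$, and the claim follows on letting $\varepsilon\to0$.

Dividing \eqref{X1} by $L^2$ gives $\int_Q(c_0w_n^2+\beta\Theta_nb_n)\to0$. By the claim and \eqref{r5}, $\int_Qw_n^2\to\int_Qr^2$. Hence $w_n\to r$ strongly in $L^2(Q)$. Since $b_n\lesssim w_n$, \eqref{r3} yields $b_n\to r$ in $L^2(Q)$ as well.

\emph{The limit equation.} We let $n\to\infty$ and then $h\to0$ in \eqref{r4}, and use \eqref{r5}:
\[
\partial_tr=-\frac{\kappa(1)}\beta\Div(r\nabla\Theta_*)=\frac k2\Delta r^2.
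\]
By Proposition \ref{DK}, $r(t)=\B(t)$ for all $t>0$. Finally, $b_n\to\B$ in $L^1(Q)$ by tightness, and hence in $L^{5/3}(Q)$. With \eqref{r3} and $I=[1,2]$, this proves the assertion on the density in \eqref{m3}.

\subsection{Convergence along all times}

Let $\mathcal H(t)=\int\B\log\B=\mathcal H(1)-\frac35m_0\log t$. In view of \eqref{Nav}, we may pass to a further subsequence such that, for a.a.\ $t>0$,
\[
w_n(t)\to\B(t)\mbox{ in }L^2,\qquad w_n(t),\vr_n(t)\to\B(t)\mbox{ a.e.},\qquad N(T_nt)\to0,
\]
and \eqref{E} holds at the times $T_nt$. For such $t$ we have $X(T_nt)=O(L^{-3})$, so $\int\vr^{5/3}(T_nt)\to0$.

On $\{\vr_n\le L^3\}$ we have $\vr_n\log\vr_n\le\vr_n^2\lesssim w_n^2$. The complement contributes at most $CX(T_nt)\log L\to0$ to $\int\vr_n\log\vr_n$. Fatou's lemma gives $\limsup_n\int\vr_n\log\vr_n(t)\le\mathcal H(t)$. By \eqref{E},
\[
\limsup_{n\to\infty}\big(E(T_nt)-c_1m_0-c_0\mathcal H(T_nt)\big)\le0.
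\]
Now $E(T_n)\le E(T_nt)$ for $t<1$, and we can let $t\uparrow1$. On the other hand, $\vr_n(1)\to\B(1)$ narrowly, and the entropy is lower semicontinuous. As $(T_n)$ was arbitrary,
\begin{equation}\label{r6}
\limsup_{t\to\infty}\big(E(t)-c_1m_0-c_0\mathcal H(t)\big)\le0\le\liminf_{t\to\infty}\Big(\int\vr\log\vr-\mathcal H(t)\Big).
\end{equation}

Let $t\to\infty$ through times at which \eqref{E} holds. By \eqref{r6} and \eqref{low}, the integrals $\int\vr^{5/3}$ and $\int\vr\log(t^{3/5}\vr)$ are bounded above. By \eqref{neg}, applied to the rescaled density, so is $\int\vr\log^+(t^{3/5}\vr)$. Therefore $\int_{\{\vr>\varepsilon\}}\vr\to0$ for every $\varepsilon>0$.

It follows that $\int\min\{\vr,\vr^{5/3}\}\to0$. Applying \eqref{pot} separately to $\vr1_{\vr\le\varepsilon}$ and $\vr1_{\vr>\varepsilon}$, we also get $\|\Phi\|_\infty\to0$. Thus \eqref{E} and \eqref{s3} give
\[
E-c_1m_0\ge c_0\int\vr\log\vr+c\int\vr^{5/3}+N-o(1).
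\]
Comparison with \eqref{r6} proves \eqref{m2} and $\|\vr\|_{5/3}\to0$ along these times. Since $E$ is right--continuous, it also shows that
\begin{equation}\label{r7}
E(t)-c_1m_0-c_0\mathcal H(t)\to0\quad\mbox{as }t\to\infty.
\end{equation}

Take $T_n$ among these times and write $f=\vr_n(1)$, $g=\B(1)$, $F(z)=z\log z$. Since $F''(z)=1/z$,
\[
\frac{\|f-g\|_1^2}{8m_0}\le\frac14\int\frac{(f-g)^2}{f+g}\le\int\Big[F(f)+F(g)-2F\Big(\frac{f+g}2\Big)\Big].
\]
We know that $\int F(f)\to\int F(g)$, and that $(f+g)/2\to g$ narrowly. By lower semicontinuity, the right--hand side tends to zero. This proves \eqref{m1} outside a null set of times. The restriction is removed by the weak continuity of $\vr$ and the lower semicontinuity of the norms.

\subsection{Convergence of the gradients}

A direct computation gives $\|\nabla\B(t)\|_2^2=3m_0/(5kt)$. By \eqref{r7} and \eqref{r5},
\[
d(T_n)\to\frac35c_0m_0\log2=\kappa(1)\int_1^2\|\nabla\Theta_*\|_2^2\dt.
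\]
Let $\zeta_n$ be the value of $\vt/\sqrt{\kappa(\vt)}$ at $\vt=1+L^{-3}\Theta_n$. The functions $\zeta_n$ are uniformly bounded and converge to $\kappa(1)^{-1/2}$ locally in measure. For $\bm z_n=\nabla\Theta_n/\zeta_n$, the energy inequality gives
\[
\int_1^2\|\bm z_n\|_2^2\dt+c\int_{T_n}^{2T_n}\|\nabla\vu\|_2^2\dt\le d(T_n).
\]
Hence $\bm z_n\rightharpoonup\kappa(1)^{1/2}\nabla\Theta_*$ in $L^2((1,2)\times\R)$. The squared norm of this limit equals $\lim d(T_n)$. So the convergence is strong, and the velocity term tends to zero. Consequently $\nabla\Theta_n=\zeta_n\bm z_n\to-(c_0/\beta)\nabla\B$ strongly. This is the rest of \eqref{m3}, and Theorem \ref{T1} is proved. \qed

\section{Concluding remarks}\label{C}

The profile $\B$ depends on the solution only through its mass. It does not involve the viscosities or the gravitational constant. By \eqref{m2}, the entropy integral, shown in \cite{CF} to be unbounded below, satisfies
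\[
\int\vr\log\vr=-\frac35m_0\log t+\int\B\log\B\,(1)+o(1),
\]
and the momentum $\vr\vu$ tends to zero in $L^1$, both outside a null set of times.

Radial symmetry was used only once, to remove the solenoidal part of $\vr\nabla\Phi$ from \eqref{dec}. For a non--spherical star this force drives an incompressible flow. Its formal size is $t^{-3/5}$, which exceeds the Darcy velocity $t^{-4/5}$. In that case we have proved Theorem \ref{T2} only, and we do not know whether the profile is still a translate of $\B$.

Our argument gives no rate in \eqref{m1}. It also relies on $a>0$ and on the absence of an exchange term in \eqref{i3}, since Darcy's law is obtained from the transport of radiative entropy.

\end{document}
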